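# The homology of finite subset spaces of spheres in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the mod $p$ homology of $\exp_nS^d$ for all $n$, $d$ and $p$, and the integral homology of $\exp_nS^2$ for all $n$. For every $d$ we decompose the integral homology into derived hook Schur functors and show that its torsion is killed by $\operatorname{lcm}(1,\dots,n)$.

## 1. Introduction

Let $\exp_nX$ be the space of nonempty subsets of $X$ with at most $n$ points. Let $\exp_n(X,*)$ be the subspace of subsets containing the basepoint. Put $\overline{\exp}_nX=\exp_nX/\exp_n(X,*)$ and $\overline{\exp}_0X=*$. Homology is integral unless stated otherwise.

### Previous results

Tuffley computed the homology of $\exp_nX$ for graphs [Tu1]. For $S^2$ he found the rational homology, the top three integral groups, and all integral groups for $n\le5$ [Tu2]. Top homology groups and cases with $n\le4$ are treated in [KS, Ta1], and Euler characteristics in [Ta2]. The space $\exp_nS^d$ is $(n+d-3)$-connected [MS].

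To my knowledge, the strongest results for general $n$ and $d$ are due to Mostovoy [M]:

* For $n\ge2$, the reduced rational Poincaré polynomial $\beta_{n,0}(s)$ of $\exp_nS^d$ is $s^{nd}+s^{(n-1)d}$ for even $d$, and $s^{\lceil n/2\rceil(d+1)-1}$ for odd $d$.
* The groups $H_{nd-r}$ with $r<d$ are expressed through the cohomology of the symmetric group.
* The group $H_{nd-d}$ is described up to an extension for even $d$, and up to an index at most $4$ for odd $d$.

This leaves the torsion in degrees $n+d-2$ through $nd-d$ undetermined in general. Our results concern all degrees.

### New results

For a free module $V$, define the hook Schur functor by the Koszul differential:
$$\mathbb S_{a,j}(V)=\ker\big(\operatorname{Sym}^aV\otimes\Lambda^jV\to\operatorname{Sym}^{a+1}V\otimes\Lambda^{j-1}V\big).$$
We model finite complexes by simplicial sets and write $\tilde{\mathbb Z}[X]=\mathbb Z[X]/\mathbb Z[*]$.

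**Theorem A.** *Let $X$ be a finite pointed complex and $n\ge1$.*

(a) *There are natural isomorphisms*
$$\tilde H_*(\exp_nX)\cong\tilde H_*(\overline{\exp}_nX)\oplus\tilde H_*(\overline{\exp}_{n-1}X),\qquad \tilde H_*(\exp_{n+1}(X,*))\cong\tilde H_*(\overline{\exp}_nX).$$

(b) *If $X$ is a suspension, then*
$$\tilde H_i(\exp_nX)\cong\bigoplus_{\substack{a\ge1,\ j\ge0\\ a+2j\in\{n-1,n\}}}\pi_{i-j}\,\mathbb S_{a,j}(\tilde{\mathbb Z}[X]).$$

The summands in (b) are Dold–Puppe derived functors [DP], so they depend only on $H_*(X)$.

Fix a prime $p$. Define multisets $\mathcal G_d$ of pairs of integers as follows. Put $\mathcal G_1=\{(1,1)\}$. To obtain $\mathcal G_{d+1}$, replace each $(q,w)\in\mathcal G_d$ by

* the pairs $(p^i(q+1),\,p^iw)$ for $i\ge0$, if $q$ is odd;
* the pair $(q+1,w)$ and the pairs $(p^i(pq+2),\,p^{i+1}w)$ for $i\ge0$, if $q$ is even.

For example, $\mathcal G_2=\{(2p^i,p^i):i\ge0\}$. For $\ell\ge1$ put
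$$f_\ell(q,w)=\begin{cases}
\dfrac{1+s^qu^w}{1-s^{q+1}u^{2w}}& q\text{ odd},\ \ell\le w,\\[3mm]
\dfrac{(1-s^{pq}u^{pw})(1+s^{q+1}u^{2w})}{(1-s^qu^w)(1-s^{pq+2}u^{2pw})}& q\text{ even},\ \ell\le w,\\[3mm]
\dfrac{1+s^{pq+1}u^{(p+1)w}}{1-s^{pq+2}u^{2pw}}& q\text{ even},\ w<\ell\le(p-1)w,\\[2mm]
1&\text{otherwise.}\end{cases}$$

**Theorem B.** *Let $d\ge1$. Put $\beta_{n,p}(s)=\sum_i\dim\tilde H_i(\exp_nS^d;\mathbb F_p)s^i$ and $\Phi_\ell=\prod_{(q,w)\in\mathcal G_d}f_\ell(q,w)$. Then*
$$\sum_{n\ge1}\beta_{n,p}(s)\,u^n=\frac{1+u}{1-u}\sum_{\ell\ge1}\frac{1-u^\ell}{1+su^\ell}\,(\Phi_\ell-\Phi_{\ell+1}).$$
*The same formula holds for every finite connected $X$ such that all cup products in $\tilde H^*(X;\mathbb F_p)$ vanish. In that case $\mathcal G_d$ is replaced by $\bigsqcup_\nu\mathcal G_{d_\nu}$, where the $d_\nu$ are the degrees of a basis of $\tilde H_*(X;\mathbb F_p)$.*

Each coefficient is a finite expression, since only finitely many pairs have a given $w$ and $\Phi_\ell\equiv1\pmod{u^\ell}$.

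Let $t_p(n,i)$ be the number of nontrivial cyclic summands of $p$-power order in $H_i(\exp_nS^d)$. By universal coefficients, Theorem B determines these numbers:
$$\sum_it_p(n,i)s^i=\frac{\beta_{n,p}(s)-\beta_{n,0}(s)}{1+s}.$$
For $k\ge1$, put $g(k,j)=\gcd\{\binom kr:1\le r\le j\}$ if $j\ge1$, $g(k,0)=0$, and $g(k,j)=1$ if $j<0$.

**Theorem C.** *Let $n\ge2$.*

(a) *The torsion of $H_*(\exp_nS^d)$ is killed by $\operatorname{lcm}(1,\dots,n)$. For even $d\ge4$ this is its exact exponent. In particular, for every $d$ and every prime $p>\sqrt n$, the $p$-primary torsion of $H_i(\exp_nS^d)$ is $(\mathbb Z/p)^{t_p(n,i)}$.*

(b) *Let $d=2$. Put $A_{n,2k}=\mathbb Z/g(k,n-k)\oplus\mathbb Z/g(k,n-1-k)$ for $k\ge1$, and $A_{n,i}=0$ for all other $i$. Then*
$$\tilde H_i(\exp_nS^2)\cong A_{n,i}\oplus\bigoplus_p(\mathbb Z/p)^{\,t_p(n,i)-\dim A_{n,i}[p]},$$
*where $A[p]$ is the subgroup of $A$ killed by $p$.*

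For example, the nonzero reduced groups of $\exp_6S^2$ are
$$H_6=\mathbb Z/3,\quad H_7=\mathbb Z/2,\quad H_8=\mathbb Z/4\oplus\mathbb Z/2,\quad H_{10}=\mathbb Z\oplus\mathbb Z/5,\quad H_{12}=\mathbb Z.$$

The last theorem removes the ambiguities in [M, Theorem 3] and shows when spheres attain the connectivity bound of [MS]. Let $C_n$ be the unordered configuration space of $n$ points in $\mathbb R^d$, with orientation system $\mathbb Z_\pm$.

**Theorem D.** *Let $n\ge3$.*

(a) *Let $d\ge3$ and $H=H_{nd-d}(\exp_nS^d)$. If $d$ is even, then $H\cong H^d(C_n)\oplus\mathbb Z\oplus\mathbb Z/(n-1)$. If $d$ is odd, then $H^d(C_n;\mathbb Z_\pm)$ is isomorphic to $H$ for odd $n$, and to $H\oplus\mathbb Z/2$ for even $n$.*

(b) *Let $d\ge2$. Then $H_{n+d-2}(\exp_nS^d)$ is $\mathbb Z/p$ if $n=2p^i$ for a prime $p$, and is zero otherwise.*

When $d\ge3$ and $p^2\le n$, we count the $p$-primary cyclic summands in each degree and bound their orders. We do not obtain a closed formula for the individual orders.

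### Method and credits

We identify the chains of finite subset spaces with a higher Hochschild complex, in the sense of [P], of $\mathbb Z[t,x]/(x^2-tx)$. We then remove the quadratic term by a homotopy. The presentation in Section 3 deforms Randal-Williams's presentation of compactified configuration spaces [RW], which builds on ideas of Banerjee. Its invariance under homotopies of the diagonal is also used in [RW]. The other inputs are Cartan's constructions [C] and Tate's resolution [T].

Throughout, $\Bbbk$ is $\mathbb Z$, $\mathbb Z_{(p)}$ or $\mathbb F_p$, and $R=\Bbbk[\delta]$. We write $N$ for normalized chains and $\bar B$ for the reduced bar construction. The functor $\exp_n$ is applied to simplicial sets dimensionwise. It commutes with realization; see [Tu2, §2].

## 2. A change of variables

*Proof of Theorem A(a).* For a finite pointed set $\Omega$, define
$$L(\Omega)=\Bbbk[t,\,x_\omega:\omega\in\Omega]/(x_\omega^2-tx_\omega),\qquad Q(\Omega)=R[z_\omega:\omega\in\Omega]/(z_*,\ z_\omega^2-\delta z_\omega).$$
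Grade both rings by *size*, giving every variable size $1$.

The size $n$ part of $L(\Omega)$ has basis $t^{n-|T|}\prod_{\omega\in T}x_\omega$, where $T\subset\Omega$ and $|T|\le n$. A map $f$ of pointed sets sends the basis element of $T$ to that of $f(T)$. The same holds for $Q$, except that subsets containing $*$ give zero. Hence, as simplicial modules,
$$L(X)_n=\Bbbk t^n\oplus\Bbbk[\exp_nX],\qquad Q(X)_n=\Bbbk\delta^n\oplus\tilde\Bbbk[\overline{\exp}_nX].\tag{1}$$
Multiplication by $\delta$ corresponds to the inclusion $\overline{\exp}_nX\subset\overline{\exp}_{n+1}X$.

In $L(\Omega)$ make the invertible substitution
$$x=x_*,\qquad z_\omega=x_\omega-x_*,\qquad\delta=t-2x_*.$$
Then
$$x_*^2-tx_*=-(x^2+\delta x),\qquad (x_\omega^2-tx_\omega)-(x_*^2-tx_*)=z_\omega^2-\delta z_\omega .$$
Therefore, naturally in $\Omega$,
$$L(\Omega)=Q(\Omega)[x]/(x^2+\delta x)=Q(\Omega)\oplus xQ(\Omega).$$
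Take the size $n$ part and pass to the kernel of the map induced by $X\to*$. By (1), this gives the first isomorphism.

The size $n$ part of $L(X)/(x_*-t)$ is $\Bbbk[\exp_{n+1}(X,*)]$, via $T\mapsto T\cup\{*\}$. Since $x_*-t=-(x+\delta)$, this quotient ring is $Q(X)$. This gives the second isomorphism. ∎

## 3. The chain model

A *weighted algebra* is a non-negatively graded dga $E=\bigoplus_{k\ge0}E^k$, free over $\Bbbk$, with $E^0=\Bbbk$. The *weight* $k$ is an extra grading, additive under products and preserved by the differential.

Let $W=E\otimes\bar BE$ be the bar resolution of $\Bbbk$. The *level* of $e\otimes b\in W$ is the weight of $b$. The differential preserves weight and does not increase level. Let $F_{k,j}(E)$ be the subcomplex of weight $k$ and level at most $j$. Put
$$\mathcal K(E)=\bigoplus_{k,j\ge0}F_{k,j}(E).$$
Give $F_{k,j}$ size $k+j$, and let $\delta$ act by the inclusions $F_{k,j}\subset F_{k,j+1}$.

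Then $\mathcal K(E)$ is free over $R$. A basis element of $W$ with weight $k$ and level $l$ gives a generator of size $k+l$. Equivalently, $\mathcal K(E)=E[\delta]\otimes_EW$, where $e\in E^k$ acts on $E[\delta]$ as multiplication by $\delta^ke$. The weight zero part is $R$. We use three properties.

* **(K1)** We have $F_{k,j}/F_{k,j-1}=E^{k-j}\otimes(\bar BE)^j$. Thus $\mathcal K$ preserves quasi-isomorphisms. For $j\ge k\ge1$, the complex $F_{k,j}$ is the whole weight $k$ part of $W$, so it is acyclic.
* **(K2)** We may replace $W$ by any weighted semifree resolution $E\otimes U$ of $\Bbbk$, with level given by the weight in $U$. Indeed, weight-preserving $E$-linear maps and homotopies do not increase level.
* **(K3)** We have $\mathcal K(E\otimes E')\simeq\mathcal K(E)\otimes_R\mathcal K(E')$. This follows from (K2) by tensoring resolutions.

Let $V=\tilde\Bbbk[X]$. Let $P(X)=N\operatorname{Sym}V$, with the shuffle product and with $\operatorname{Sym}^k$ in weight $k$.

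**Proposition 1.** *Suppose the reduced diagonal $\tilde C_*(X;\Bbbk)\to\tilde C_*(X\wedge X;\Bbbk)$ is chain null-homotopic. Then $NQ(X)$ and $\mathcal K(P(X))$ are quasi-isomorphic as size-graded complexes of $R$-modules, compatibly with their projections to $R$. In particular,*
$$\tilde H_*(\overline{\exp}_nX;\Bbbk)\cong\bigoplus_{k+j=n,\ 0\le j<k}H_*\big(F_{k,j}(P(X))\big).\tag{2}$$

The hypothesis holds for suspensions. Over a field it is equivalent to the vanishing of all cup products of reduced classes.

*Proof.* Let $A=(\operatorname{Sym}V)[\delta]$, with the basis elements $z_\omega$ of $V$ in size $1$. Let $\mathrm{sq}:V\to\operatorname{Sym}^2V$ be the linear map $z_\omega\mapsto z_\omega^2$.

Suppose $A'$ is a simplicial size-graded commutative $R$-algebra and $f:V\to A'$ is a simplicial linear map with values in size $2$. Let $B(A',f)$ be the diagonal of the two-sided bar construction $B_\bullet(A',\operatorname{Sym}V,\Bbbk)$. Here $\operatorname{Sym}V$ acts through $f$, and its generators have size $2$. A weak equivalence $\varphi:A'\to A''$ induces a weak equivalence $B(A',f)\to B(A'',\varphi f)$.

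In each simplicial dimension, the elements $\delta z_\omega-z_\omega^2$ for $\omega\ne*$ are, up to sign, monic in distinct variables. They form a regular sequence in $A$, with quotient $Q(X)$. The higher Tor groups therefore vanish, and
$$B(A,\delta-\mathrm{sq})\xrightarrow{\ \simeq\ }Q(X).$$

The map $\mathrm{sq}$ factors through the reduced diagonal, so it is chain null-homotopic. By the Dold–Kan correspondence, it factors as
$$V\xrightarrow{\ i\ }C\xrightarrow{\ h\ }\operatorname{Sym}^2V,$$
where $C$ is a dimensionwise free, simplicially contractible module. Put $A'=A\otimes\operatorname{Sym}C$, with $C$ in size $2$.

Functors applied dimensionwise preserve simplicial homotopies, so $A\to A'$ is a weak equivalence. Hence so are its two algebra retractions, given on $C$ by $h$ and by $0$. They yield
$$B(A,\delta-\mathrm{sq})\xleftarrow{\ \simeq\ }B(A',\delta-i)\xrightarrow{\ \simeq\ }B(A,\delta).$$
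Finally, the Eilenberg–Zilber shuffle map is a quasi-isomorphism $\mathcal K(P(X))\to NB(A,\delta)$. All these maps are $R$-linear, preserve size, and commute with the projections to $R$. Formula (2) follows from (1) and (K1). ∎

*Proof of Theorem A(b).* In each simplicial dimension, the homology of $B_\bullet(A,\operatorname{Sym}V,\Bbbk)$ for $f=\delta$ is naturally computed by the Koszul complex $A\otimes\Lambda^*V$. Its part of weight $k$ and size $k+j$, for $j<k$, is
$$\operatorname{Sym}^{k-j}V\otimes\Lambda^jV\to\cdots\to\operatorname{Sym}^{k-1}V\otimes V\to\operatorname{Sym}^kV.$$
This is a truncation of the exact Koszul complex. Its only homology is $\mathbb S_{k-j,j}(V)$, in degree $j$. The spectral sequence of the bisimplicial module therefore gives
$$H_i(F_{k,j}(P(X)))\cong\pi_{i-j}\mathbb S_{k-j,j}(V).$$
Put $a=k-j$ and apply (2) and part (a). ∎

## 4. Cartan's model

Write $P_d=P(S^d)$, where $S^d=(S^1)^{\wedge d}$. The ring $\operatorname{Sym}\tilde\Bbbk[S^{d+1}]$ is the diagonal of the simplicial bar construction on $\operatorname{Sym}\tilde\Bbbk[S^d]$. The shuffle map thus gives a quasi-isomorphism of weighted algebras
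$$\bar BP_d\to P_{d+1}.\tag{3}$$

Let $D(v)$ be the exterior algebra $\Lambda(v)$ if $v$ has odd degree, and the divided power algebra $\Gamma(v)$ if $v$ has even degree. A *torsion factor* is $D(x,y)=D(x)\otimes D(y)$, where $x$ and $y$ have equal weight and $\partial y=px$. Derivations are always compatible with divided powers. *Bidegree* means (degree, weight).

The following is Cartan's computation [C], with weights as in [Mi]. We include the induction to justify the precise form we need.

**Lemma 2.** *Over $\mathbb Z_{(p)}$ there are quasi-isomorphisms of weighted algebras*
$$E_d=D(\iota)\otimes\bigotimes_\alpha D(x_\alpha,y_\alpha)\longrightarrow P_d,$$
*where $\iota$ has bidegree $(d,1)$ and $E_1=\Lambda(\iota)$. The generators of $E_{d+1}$ are:*

* *those of $E_d$, with degree raised by one;*
* *for each even generator of $E_d$ of bidegree $(q,w)$ and each $i\ge1$, a new pair $x,y$ of bidegrees $(p^iq+1,p^iw)$ and $(p^iq+2,p^iw)$.*

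*Proof.* The case $d=1$ follows from (3) and $\Lambda([z])\simeq\bar B(\Bbbk[z])$. For the induction it suffices to construct a quasi-isomorphism $E_{d+1}\to\bar BE_d$.

The shuffle algebra $\bar BE_d$ is torsion-free and graded commutative. If $c$ has positive even degree, then $c^m$ is divisible by $m!$. Hence any choice of elements with the required bidegrees and differentials defines a dga map from $E_{d+1}$.

Modulo $p$, the differential of $E_d$ vanishes. The algebra is then the tensor product of the algebras $\Lambda(v)$ for odd generators $v$, and $\mathbb F_p[v_i]/(v_i^p)$ for even generators $v$, where $v_i=\gamma_{p^i}(v)$ and $i\ge0$.

We use the standard Tor computation for exterior and truncated polynomial algebras [C]. It says that $H_*(\bar BE_d\otimes\mathbb F_p)$ is the tensor product of the algebras $D(c)$, where $c$ runs through
$$[v]\quad(\text{all }v),\qquad [v_i],\quad b_i=[v_{i-1}^{p-1}\,|\,v_{i-1}]\quad(v\text{ even},\ i\ge1).$$

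Send the old generators to $\pm[v]$, with signs matching the differentials. Send each new pair to $a_i=\partial b_i/p$ and $b_i$.

The element $a_i$ is a unit multiple of $[v_i]$, plus terms containing $x_\alpha$ when $v=y_\alpha$. Modulo $p$, the bar complex is multigraded by the generators of $E_d$. The extra terms form a cycle of multidegree $(1,p^i-1)$ in $(x_\alpha,y_\alpha)$. Its class is therefore a sum of products of classes of smaller weight.

By induction on weight, our map is onto in mod $p$ homology. Counting dimensions shows that it is bijective. Each weight part is finitely generated, so the map is a quasi-isomorphism over $\mathbb Z_{(p)}$. ∎

Reducing modulo $p$ and comparing the two recursions gives
$$P_d\otimes\mathbb F_p\simeq\bigotimes_{(q,w)\in\mathcal G_d}M_{q,w}.\tag{4}$$
Here $M_{q,w}$ has zero differential and one generator $x$ of bidegree $(q,w)$. It is $\Lambda(x)$ for odd $q$ and $\mathbb F_p[x]/(x^p)$ for even $q$.

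## 5. Proof of Theorem B

Take $\Bbbk=\mathbb F_p$. An *interval of length $\ell$* is a shift, in degree and size, of the complex $R\xrightarrow{\delta^\ell}R$. If $\ell\le m$, a change of basis splits the tensor product of intervals of lengths $\ell$ and $m$ into two intervals of length $\ell$.

Suppose a complex is written as $R$ plus a sum of intervals. Its *$\ell$-th series* is the sum of $s^{\text{degree}}u^{\text{size}}$ over the generator of $R$ and both generators of every interval of length at least $\ell$. By the preceding observation, these series are multiplicative under $\otimes_R$.

We compute them for $\mathcal K(M_{q,w})$, using the periodic resolutions and (K2).

**Odd $q$.** The resolution has generators $e_m$ for $m\ge0$. In $\mathcal K$ they have degree $m(q+1)$ and size $2mw$, and
$$\partial e_m=\delta^wxe_{m-1}.\tag{5}$$
Thus $\mathcal K$ is $Re_0$ plus intervals of length $w$. Its $\ell$-th series is $f_\ell(q,w)$.

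**Even $q$.** The generator $e_{2m}$ has degree $m(pq+2)$ and size $2mpw$. The generator $e_{2m+1}$ has degree $m(pq+2)+q+1$ and size $2mpw+2w$. The nonzero differentials on the basis $x^ie_m$ are
$$\partial(x^ie_{2m+1})=\delta^wx^{i+1}e_{2m}\quad(0\le i\le p-2),\qquad\partial e_{2m+2}=\delta^{(p-1)w}x^{p-1}e_{2m+1}.$$
For $\ell\le w$, every basis element is counted. For $w<\ell\le(p-1)w$, only the elements $e_{2m}$ and $x^{p-1}e_{2m+1}$ are counted. For larger $\ell$, only $e_0$ is counted. The series is again $f_\ell(q,w)$.

By (4) and (K3), $\mathcal K(P_d)$ is quasi-isomorphic to $R$ plus a sum of intervals, with $\ell$-th series $\Phi_\ell$.

Consider an interval of length $\ell$ whose lower generator has degree $i$ and size $n$. It contributes $s^iu^n(1+su^\ell)$ to $\Phi_\ell-\Phi_{\ell+1}$. Its homology has series $s^iu^n(1-u^\ell)/(1-u)$. By Proposition 1,
$$\sum_{n,i}\dim\tilde H_i(\overline{\exp}_nS^d;\mathbb F_p)\,s^iu^n=\frac1{1-u}\sum_{\ell\ge1}\frac{1-u^\ell}{1+su^\ell}(\Phi_\ell-\Phi_{\ell+1}).$$
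Section 2 supplies the factor $1+u$.

For general $X$ as in the theorem, Proposition 1 still applies. Moreover $V$ is simplicially homotopy equivalent to $\bigoplus_\nu\tilde{\mathbb F}_p[S^{d_\nu}]$. Hence $P(X)\simeq\bigotimes_\nu P_{d_\nu}$, and the same argument applies. ∎

## 6. The divided power algebra

Take $\Bbbk=\mathbb Z_{(p)}$. Let $\Gamma=\Gamma(x)$, with $x$ of weight $1$ and degree $0$. Giving $x$ an even degree $d$ instead only shifts $F_{k,j}(\Gamma)$ by $kd$. These complexes have binomial coefficients as differentials; such complexes are studied over fields in [RV]. We need their integral structure.

**Proposition 3.** *For $0\le j<k$, we have $H_0(F_{k,j}(\Gamma))=\mathbb Z_{(p)}/g(k,j)$. For $i>0$, the group $H_i(F_{k,j}(\Gamma))$ is killed by $p$, and it vanishes if $p>k$.*

*Proof.* In the bar resolution, degree $0$ is spanned by $\gamma_k=\gamma_k(x)$. Degree $1$ is spanned by $\gamma_{k-r}[\gamma_r]$ for $1\le r\le j$, with boundaries $\pm\binom kr\gamma_k$. This gives $H_0$.

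**A smaller resolution.** Put $x_0=x$ and $x_i=x_{i-1}^p/p$, a unit multiple of $\gamma_{p^i}$. Then
$$\Gamma=\Bbbk[x_0,x_1,\dots]/(x_{i-1}^p-px_i).$$
Each finite initial set of relations is a regular sequence: in reverse order, each is monic in a new variable. Only finitely many variables occur in a given weight.

Tate's theorem for complete intersections [T, Theorem 4] therefore gives the following resolution of $\Bbbk$:
$$K=\Gamma\otimes\Lambda(a_0)\otimes T,\qquad T=\bigotimes_{i\ge1}\Lambda(a_i)\otimes\Gamma(b_i),$$
$$\partial a_i=x_i,\qquad\partial b_i=x_{i-1}^{p-1}a_{i-1}-pa_i.$$
Here $a_i$ and $b_i$ have degrees $1$ and $2$, and both have weight and level $p^i$. By (K2) we may use $K$. In weight $k<p$ it is just $\gamma_{k-1}a_0\mapsto k\gamma_k$, which proves the vanishing assertion.

Let $F_j\subset K$ be the part of level at most $j$. The level-preserving part of the differential is $\partial_0b_i=-pa_i$. We record:

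$(*)$ The positive weight part of $(\Lambda(a_i)\otimes\Gamma(b_i),\partial_0)$ is a sum of complexes $\Bbbk\xrightarrow{p}\Bbbk$. Hence $p$ is null-homotopic on its tensor product with any complex.

**A stronger claim.** For $m\in\{0,1,\dots,\infty\}$, with $p^\infty=0$, let $G(k,j,m)$ be the weight $k$ part of the subcomplex
$$F_j+p^ma_0F_j\subset K.$$
We show that $p$ kills $H_i(G(k,j,m))$ for all $i>0$, $k\ge1$ and $j\ge0$. The case $m=\infty$ proves the proposition. We use induction on the $p$-adic valuation of $k$.

All levels in $T$ are multiples of $p$. So if $p\nmid j$, then $G(k,j,m)=G(k,p\lfloor j/p\rfloor,0)$. We may therefore assume $j=pr$. Write $G=G(k,j,m)$.

**Case 1: $p\nmid k$.** Filter $G$ by the level $l$ of the factor in $T$. Only multiples $l$ of $p$ with $l<k$ occur. For $l<j$, the graded piece is
$$(T_l,\partial_0)\otimes\big(\Bbbk\gamma_{k-l-1}a_0\xrightarrow{\,k-l\,}\Bbbk\gamma_{k-l}\big),$$
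which is acyclic because $k-l$ is a unit.

So $G$ is quasi-isomorphic to the piece with $l=j$. This piece is zero, or it is $(T_j,\partial_0)$ tensored with the injective map $\Bbbk p^m\gamma_{k-j-1}a_0\to\Bbbk\gamma_{k-j}$. If $j=0$, it has no homology in positive degrees. If $j>0$, its homology is killed by $p$ by $(*)$.

**Case 2: $k=pk'$.** Put $a=a_1$, $b=b_1$ and $c=x^{p-1}a_0$. The part of $K$ in weights divisible by $p$ is
$$K'\otimes\Lambda(c)\otimes\Gamma(b),\qquad\partial c=px_1,\quad\partial b=c-pa.$$
Here $K'=\Gamma'\otimes\Lambda(a)\otimes T'$, where $\Gamma'$ is generated by $x_1,x_2,\dots$, and $T'$ consists of the factors of $T$ with $i\ge2$.

Shifting indices identifies $K'$ with $K$, dividing weights and levels by $p$. Let $F'_r=F_{pr}\cap K'$. From now on we take weight $k$ parts of all complexes.

Replacing $c$ by $\partial b$ in the monomial basis gives
$$F_{pr}=F'_r\oplus\bigoplus_{h\ge1}F'_{r-h}\otimes\big\langle\gamma_h(b),\ \partial\gamma_h(b)\big\rangle.$$
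Thus $F_{pr}/F'_r$ is acyclic. By induction, this settles $m=\infty$.

Suppose $m$ is finite. Let $Z$ be the part of $\Gamma'\otimes T'$ of level exactly $pr$, and put
$$G'=F'_r\oplus p^{m+1}aZ\ \cong\ G(k',r,m+1).$$
For $z\in Z$, write $\partial z=\partial_0z+\partial_1z$, with $\partial_0z\in Z$ and $\partial_1z\in F'_{r-1}$. Define $\sigma:G'\to G$ to be the inclusion on $F'_r$, and set
$$\sigma(p^{m+1}az)=p^m(cz+b\,\partial_1z).$$
Since $\partial\partial_1z=-\partial_1\partial_0z$, both $\partial\sigma$ and $\sigma\partial$ send $p^{m+1}az$ to
$$p^m\big(px_1z-c\,\partial_0z-pa\,\partial_1z-b\,\partial_1\partial_0z\big).$$
So $\sigma$ is a chain map.

The dga retraction $\rho$ onto $K'$, defined by $\rho(c)=pa$ and $\rho(\gamma_h(b))=0$ for $h\ge1$, maps $G$ into $G'$. It satisfies $\rho\sigma=\mathrm{id}$. Hence
$$H_*(G)\cong H_*(G')\oplus H_*(G/\sigma G').$$

Multiplication by $p^mc$ identifies $G/F_{pr}$, up to shift, with the part of level $pr$ and weight $k-p$ in
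$$\big(\Gamma'\otimes T'\otimes\Lambda(a)\otimes\Gamma(b),\ \partial_0\big).$$
The map $\sigma$ sends $G'/F'_r$ isomorphically onto the summand involving neither $a$ nor $b$. Since $F_{pr}/F'_r$ is acyclic, $G/\sigma G'$ is quasi-isomorphic to the complementary summand. Its homology is killed by $p$ by $(*)$. The induction hypothesis applies to $G'$ and completes the proof. ∎

## 7. Proof of Theorem C

**(b)** By Lemma 2, $P_2\simeq\Gamma(\iota)$ at every prime. By Proposition 3, the integral complex $F_{k,j}(P_2)$ has homology $\mathbb Z/g(k,j)$ in degree $2k$. Its other homology groups are finite sums of groups of prime order.

By (2) and Theorem A(a), $\tilde H_i(\exp_nS^2)$ is the direct sum of $A_{n,i}$ and groups of prime order. Counting $p$-primary cyclic summands gives the stated multiplicities.

**(a)** Work over $\mathbb Z_{(p)}$. By Lemma 2 and (K3),
$$\mathcal K(P_d)\simeq\mathcal K(D(\iota))\otimes_R\bigotimes_\alpha\mathcal K(D(x_\alpha,y_\alpha)).$$
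Split each factor by weight. We must bound the torsion in sizes at most $n$.

Consider a torsion factor $D(x,y)$ whose generators have weight $w$. Lemma 2 gives $w\ge p$. The derivation $\theta$ with $\theta x=y$ and $\theta y=0$ satisfies $\partial\theta+\theta\partial=pm$ in weight $mw$.

Extend $\theta$ to the bar resolution by the Leibniz rule. It commutes with the face and degeneracy maps, and it preserves weight and level. Thus $pm$ is $R$-linearly null-homotopic on the weight $mw$ part of $\mathcal K(D(x,y))$.

A summand of the tensor product containing this part, with $m\ge1$, occurs only in sizes at least $mw\ge pm$. If it contributes in size at most $n$, its homology is killed by the integer $pm\le n$.

The remaining summand is $\mathcal K(D(\iota))$. For odd $d$, formula (5) holds over $\mathbb Z_{(p)}$ and shows that its homology is torsion-free. For even $d$, Proposition 3 shows that each torsion group in weight $k\le n$ is killed by $k$, or by $p$ with $p\le k$. This proves the bound.

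Now let $d\ge4$ be even. By Lemma 2, $E_d$ has a torsion factor with $x$ of bidegree $(2p+d-2,p)$. In this factor,
$$\partial(\gamma_{m-1}(x)y)=pm\,\gamma_m(x).$$
If $p\le p^r\le n$, the class $\gamma_{n-p^r}(\iota)\gamma_{p^{r-1}}(x)$ therefore has order $p^r$ in $H_*(P_d^n)$. Since $P_d^n=F_{n,0}(P_d)$, this homology is a summand of $\tilde H_*(\exp_nS^d)$. So the bound is attained. ∎

## 8. Proof of Theorem D

Write $F_{k,j}=F_{k,j}(P_d)$.

**(a)** We first find the top two homology groups of $P_d^k$. Call $wd-q$ the *deficiency* of bidegree $(q,w)$ in $E_d$.

In the step from $E_d$ to $E_{d+1}$, an old generator's deficiency increases by $w-1$. A new generator $y$ arising from a generator of deficiency $e$ has deficiency $p^i(e+w)-2$. Thus every $y_\alpha$ has positive deficiency, with one exception: if $p=2$ and $d\ge3$ is odd, there is one pair $x,y$ with $y$ of bidegree $(2d,2)$.

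The positive weight homology of every other torsion factor is represented by the classes $\gamma_m(x_\alpha)$ or $x_\alpha\gamma_{m-1}(y_\alpha)$. It lies in deficiency at least $2$. This remains true after tensoring with free complexes concentrated in non-negative deficiency.

So in deficiency at most $1$, we may compute with $\Gamma(\iota)$ for even $d$. For odd $d$ we may use $\Lambda(\iota,x)\otimes\Gamma(y)$, with $\partial y=2x$. We obtain:

* For even $d$, $H_{kd}(P_d^k)=\mathbb Z$ and $H_{kd-1}(P_d^k)=0$. Multiplication by $\iota$ from weight $k-1$ to weight $k$ is $\pm k$ on the top groups.
* For odd $d$ and $k\ge2$, $H_{kd}(P_d^k)=0$ and $H_{kd-1}(P_d^k)=\mathbb Z/2$. On the latter groups, multiplication by $\iota$ from weight $k$ to weight $k+1$ is bijective for even $k$ and zero for odd $k$. Also $H_{d-1}(P_d^1)=0$.

The complex $F_{k,j}$ vanishes above degree $kd+j$. Since $d\ge3$, formula (2) and Theorem A(a) give
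$$H\cong H_{nd-d}(P_d^n)\oplus H_{nd-d}(P_d^{n-1})\oplus H_{nd-d}(F_{n-1,1}).\tag{6}$$

The one-point compactification of $C_n$ is $\overline{\exp}_nS^d/\overline{\exp}_{n-1}S^d$. Reduce Proposition 1 modulo $\delta$, and use (K1) and (3). The reduced chains of this compactification are then quasi-isomorphic to $\bigoplus_jP_d^{n-2j}\otimes P_{d+1}^j$. Poincaré duality gives
$$H^d(C_n;\mathbb Z_\pm)\cong H_{nd-d}(P_d^n)\oplus J,\qquad J=H_{(n-2)d-1}(P_d^{n-2}).\tag{7}$$

The complex $F_{n-1,1}$ is the cone of the multiplication $P_d^{n-2}\otimes P_d^1\to P_d^{n-1}$, and $P_d^1\simeq\mathbb Z\iota$.

For even $d$, the last two terms of (6) are therefore $\mathbb Z$ and $\mathbb Z/(n-1)$, while $J=0$.

For odd $d$, the middle term of (6) vanishes and the last is the kernel of multiplication by $\iota$ on $J$. For odd $n$ this kernel is all of $J$. For even $n$ it is zero and $J=\mathbb Z/2$. Comparing (6) with (7) proves (a).

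**(b)** By induction in Lemma 2, every generator of $E_d$, for $d\ge2$, satisfies $q\ge2w+d-2$. For $d\ge3$, equality holds exactly for $\iota$ and for one $x_\alpha$ in each weight $p^i$, $i\ge1$. This has two consequences:

* For $d\ge2$ and $k\ge1$, $P_d^k$ has no homology below degree $2k+d-2$.
* For $d\ge3$ and $k\ge2$, its homology in that degree is $\mathbb Z/p$ if $k$ is a power of a prime $p$, and zero otherwise.

Let $j<k$. Since $F_{k,k}$ is acyclic, $H_i(F_{k,j})\cong H_{i+1}(F_{k,k}/F_{k,j})$. By (K1) and (3), this quotient is filtered with pieces quasi-isomorphic to $P_d^{k-l}\otimes P_{d+1}^l$, for $j<l\le k$. None has homology below degree $2k+d-1$. So $F_{k,j}$ has none below degree $2k+d-2$.

The summands contributing to $\exp_nS^d$ satisfy $2k\ge k+j+1\ge n$. A contribution in degree $n+d-2$ therefore requires $n=2k$ and $j=k-1$. In that case the contribution is $H_{2k+d-1}(P_{d+1}^k)$, which was computed above. ∎

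## References

[C] H. Cartan, *Algèbres d'Eilenberg–MacLane et homotopie*, Séminaire Henri Cartan 7 (1954/55), exposés 2–11.

[DP] A. Dold and D. Puppe, *Homologie nicht-additiver Funktoren. Anwendungen*, Ann. Inst. Fourier 11 (1961), 201–312.

[KS] S. Kallel and D. Sjerve, *Remarks on finite subset spaces*, Homology Homotopy Appl. 11(2) (2009), 229–250.

[M] J. Mostovoy, *Finite subset spaces of spheres*, arXiv:2603.01439.

[Mi] R. J. Milgram, *The homology of symmetric products*, Trans. Amer. Math. Soc. 138 (1969), 251–265.

[MS] J. Mostovoy and R. Sadykov, *On the connectivity of finite subset spaces*, arXiv:1203.5180.

[P] T. Pirashvili, *Hodge decomposition for higher order Hochschild homology*, Ann. Sci. École Norm. Sup. 33 (2000), 151–179.

[RV] C. Raicu and K. VandeBogert, *Stable sheaf cohomology on flag varieties*, arXiv:2306.14282.

[RW] O. Randal-Williams, *Configuration spaces as commutative monoids*, with an appendix with Q. P. Ho, arXiv:2306.02345.

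[T] J. Tate, *Homology of Noetherian rings and local rings*, Illinois J. Math. 1 (1957), 14–27.

[Ta1] W. Taamallah, *Connectivity and homology of finite subset spaces of cardinality at most four*, Topology Appl. 158 (2011).

[Ta2] W. Taamallah, *The Euler characteristic of finite subset spaces*, arXiv:2607.17830.

[Tu1] C. Tuffley, *Finite subset spaces of graphs and punctured surfaces*, Algebr. Geom. Topol. 3 (2003), 873–904.

[Tu2] C. Tuffley, *Finite subset spaces of closed surfaces*, arXiv:math/0311371.
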